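\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Nodal count for a random signing of an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a generic real symmetric matrix supported on a connected graph $G$ with first Betti number $\beta$, and let $\sigma(h',k)$ be the nodal surplus of the $k$-th eigenvector of a random signing $h'$ of $h$. Alon and Goresky proved that $\sigma(h',k)\sim\Bin(\beta,\frac12)$ when the cycles of $G$ are vertex-disjoint. For every $G$ we bound the Wasserstein distance from $\sigma(h',k)$ to $\Bin(\beta,\frac12)$ by a constant times an explicit invariant $D(G)$. The bound has the right order for regular graphs. The binomial law holds for all generic $h$ if and only if the cycles of $G$ are edge-disjoint. The Gaussian limit holds whenever $D(G)=o(\sqrt\beta)$, and this threshold is sharp. On any growing sequence of graphs of minimum degree at least three, every law with mean $0$ and variance $1$ is a limit of standardized nodal surpluses. This disproves the universality conjecture for a single eigenvector.
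\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

\subsection{}
Let $G=(V,E)$ be a simple connected graph with $n$ vertices and first Betti number $\beta=|E|-n+1$. Let $\mathcal S(G)$ be the space of real symmetric matrices $h$ with $h_{rs}=0$ whenever $r\ne s$ are not adjacent, and write $\lambda_1(h)\le\dots\le\lambda_n(h)$ for the eigenvalues. When $\lambda_k(h)$ is simple and its eigenvector $\phi$ has no zero entry, the \emph{nodal count} and the \emph{nodal surplus} are
\[
\nu(h,k)=\bigl|\{(rs)\in E:\ h_{rs}\phi_r\phi_s>0\}\bigr|,\qquad \sigma(h,k)=\nu(h,k)-(k-1).
\]
The surplus vanishes on trees \cite{Fiedler}, and in general it lies between $0$ and $\beta$ \cite{Berkolaiko,CdV}.

For $\epsilon\in\{\pm1\}^E$, the \emph{signing} $\epsilon*h$ is obtained by multiplying each off-diagonal entry $h_{rs}$ by $\epsilon_{rs}$. A \emph{random signing} $h'$ corresponds to a uniformly random $\epsilon$. We use the generic spectral condition of \cite{AG2}:
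\begin{enumerate}
\item[{[GSC]}] $h_{rs}\neq0$ on all edges, all signings of $h$ have simple spectrum, and none of their eigenvectors has a zero entry.
\end{enumerate}
It holds on an open dense subset of $\mathcal S(G)$; see \cite{AG2} or \cite[Prop.~2.3]{ABG}.

The main theorem of Alon and Goresky \cite{AG2} states that if no two simple cycles of $G$ have a common vertex, then $\sigma(h',k)\sim\Bin(\beta,\frac12)$ for every $k$ and every $h$ satisfying [GSC]. They had earlier obtained the same law for complete graphs with a dominant diagonal \cite{AG1}. An analog for metric graphs with disjoint cycles is due to Alon, Band and Berkolaiko \cite{ABB}.

\subsection{}
In this paper the graph is arbitrary. The \emph{blocks} of $G$ are its bridges and its maximal $2$-connected subgraphs. For a block $B$, let $\deg_B(v)$ be the degree of $v$ within $B$, and put
\[
D_B=\sum_{v:\ \deg_B(v)\ge3}\sqrt{\deg_B(v)},\qquad D(G)=\sum_B D_B .
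\]
Then $D(G)=0$ exactly when each block is a bridge or a cycle, that is, when distinct simple cycles have no common \emph{edge}. Such a graph is called a \emph{cactus}. Any number of its cycles may pass through one vertex.

The Wasserstein distance $W_2$ between two laws is the infimum of $\|X-X'\|_{L^2}$ over their couplings. The \emph{standardization} of $X$ is $(X-\EE X)/\sqrt{\Var X}$. Our main result is the following.

\begin{thm}\label{thm-main}
There is an absolute constant $C$ such that for every simple connected graph $G$, every $h\in\mathcal S(G)$ satisfying {\rm[GSC]} and every $k$,
\[
W_2\bigl(\sigma(h',k),\ \Bin(\beta,\tfrac12)\bigr)\le C\,D(G).
\]
In particular:
\begin{enumerate}
\item If $G$ is a cactus, then $\sigma(h',k)\sim\Bin(\beta,\frac12)$.
\item If $\beta\to\infty$ and $D(G)=o(\sqrt\beta)$, then $\sigma(h',k)$ has mean $\beta/2+o(\sqrt\beta)$ and variance $(1+o(1))\beta/4$, and its standardization converges to $N(0,1)$, uniformly in $h$ and $k$.
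\end{enumerate}
\end{thm}

The inequality and both of its consequences are sharp in the following sense.

\begin{thm}\label{thm-sharp}
Let $G$ be a simple connected graph. All matrices below satisfy {\rm[GSC]}.
\begin{enumerate}
\item If $G$ is not a cactus, then for every $k$ there is a nonempty open set of $h\in\mathcal S(G)$ with $\EE\,\sigma(h',k)\ne\beta/2$.
\item If $G$ has minimum degree $\delta\ge3$, then for every $k$ there is $h\in\mathcal S(G)$ with $|\EE\,\sigma(h',k)-\beta/2|\ge c\,n\sqrt\delta$, where $c>0$ is absolute. If $G$ is regular, this is at least $c\,D(G)/2$.
\item For every $a>0$ there is a sequence of graphs with $\beta\to\infty$ and $D(G)\le a\sqrt\beta$, and matrices on them, such that the standardization of $\sigma(h',1)$ has a non-Gaussian limit.
\end{enumerate}
\end{thm}

\subsection{}
The motivation for \cite{AG2} was a conjecture of Gaussian universality. Its first form \cite{AG1} averages over both the signing and the label $k$. Alon, Mikulincer and Urschel \cite{AMU} disproved that form by showing that for GOE matrices the mean of the surplus varies strongly with $k$. Their work leaves open the form for a single $k$, stated by Alon, Berkolaiko and Goresky in \cite[\S1.4]{ABG}: the standardization of $\sigma(h',k)$ should converge to $N(0,1)$ as $\beta\to\infty$, uniformly in the graph, the matrix and $k$. Theorem \ref{thm-main} proves this for graphs with $D(G)=o(\sqrt\beta)$. It fails for complete graphs, for cubic graphs, and much more generally.

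\begin{thm}\label{thm-laws}
Let $G_j$ be any sequence of simple connected graphs of minimum degree at least $3$ with $\beta(G_j)\to\infty$, and let $k_j$ be any sequence of eigenvalue labels. For every probability measure $\mu$ on $\RR$ with mean $0$ and variance $1$, there are $h_j\in\mathcal S(G_j)$ satisfying {\rm[GSC]} such that the standardization of $\sigma(h_j',k_j)$ converges in distribution to $\mu$.
\end{thm}

These matrices fill open sets, but they are specially constructed. The theorem does not decide the conjecture in \cite{AMU} about a single eigenvector of a GOE matrix. We also do not claim that $D(G)=o(\sqrt\beta)$ is necessary for each individual sequence of graphs.

\subsection{}
By a theorem of Berkolaiko \cite{Berkolaiko} and Colin de Verdi\`ere \cite{CdV}, each signing is a nondegenerate critical point of $\lambda_k$ on the $\beta$-dimensional torus of magnetic perturbations modulo gauge, and its Morse index is the nodal surplus. It was suggested in \cite{AG2}, without proof, that for disjoint cycles $\lambda_k$ is generically a perfect Morse function. For those graphs, further critical points with a simple eigenvalue were excluded in \cite[Cor.~3.6]{ABG}, while points of higher multiplicity were left open. Appendix \ref{sec-morse} settles the question for all cactus graphs. The theorems above do not depend on it.

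\subsection{}
We write the surplus as a sum of \emph{local surpluses}, one for each block, as was done for metric graphs in \cite{ABB}. For the blocks that are cycles we adapt the bijection argument of \cite{AG2}. A strict comparison lemma (\S\ref{sec-comparison}) removes the need for bridges between the cycles.

The main new ingredient concerns the other blocks. Such a block consists of paths joining its branch vertices, and each path has an effective sign that depends on the eigenvalue, hence on the entire signing. In \S\ref{sec-threads} we show that these effective signs are nevertheless independent and uniform. The examples are built by perturbing a tree (\S\ref{sec-perturbations}). In \S\ref{sec-local} we reduce the theorems to three propositions, which are proved in \S\ref{sec-proofs}.

\section{Recollections on graphs and signings}\label{sec-recollections}

\subsection{Gauge equivalence}\label{subsec-gauge}
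Two signings are \emph{gauge equivalent} if they are conjugate by a diagonal matrix with entries $\pm1$. This preserves the eigenvalues, the numbers $|\phi_r|$ and the products $h_{rs}\phi_r\phi_s$. Two signings are gauge equivalent if and only if they have the same product of signs around each simple cycle. In particular the sign of a bridge does not affect the spectrum. Given a spanning tree, each signing of $h$ is equivalent to exactly one signing that agrees with $h$ on the tree, and the $2^\beta$ classes are equally likely.

\subsection{Blocks}\label{subsec-blocks}
The blocks partition $E$, and each simple cycle lies in one block. Thus $\beta=\sum_B\beta_B$, where $\beta_B$ is the first Betti number of $B$. A block with $\beta_B=1$ is a cycle, and we call it a \emph{cycle block}. A block with $\beta_B\ge2$ contains two vertices joined by three internally disjoint paths.

Orient the edges and put $(\nabla f)_{rs}=f_r-f_s$ for $f\in\RR^V$. An element of $\RR^E$ is a gradient exactly when its sum around each simple cycle vanishes. Hence the space of gradients is $\bigoplus_B\Gamma_B$, where $\Gamma_B\subset\RR^{E(B)}$ is the space of gradients on $B$. The Euclidean orthogonal complement of $\Gamma_B$ in $\RR^{E(B)}$ is the space of \emph{flows} (divergence-free vectors) on $B$. It has dimension $\beta_B$.

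\subsection{The ground state transform}
Suppose $h\phi=\lambda\phi$ with $\phi$ nowhere zero, and put $w_{rs}=-h_{rs}\phi_r\phi_s$. The eigenvalue equation reads $(h_{rr}-\lambda)\phi_r^2=\sum_{s\sim r}w_{rs}$. Therefore, for all $\epsilon\in\{\pm1\}^E$ and $f\in\RR^V$,
\begin{equation}\label{eqn-transform}
\bigl\langle\phi f,(\epsilon*h-\lambda)\phi f\bigr\rangle=\sum_{(rs)\in E}w_{rs}\,(f_r-\epsilon_{rs}f_s)^2,
\end{equation}
where $\phi f$ is the pointwise product. This identity is classical; see \cite{Fiedler,CdV}. We write $\ind$ for the number of negative eigenvalues of a matrix or a quadratic form.

\subsection{Removable vertices}
We use the following result of \cite{KW}: a simple connected graph with $N$ vertices and minimum degree at least $3$ has a spanning tree with at least $N/4+2$ leaves.

\begin{lem}\label{lem-leaves}
Let $H$ be a simple connected graph with $N$ vertices and minimum degree $\delta\ge3$. There are an odd integer $d\ge\max(3,\delta/4)$ and disjoint vertex sets $U,S$ such that $U$ induces a connected subgraph, each vertex of $S$ has at least $d$ neighbors in $U$, and $N/64\le|S|\le(N-1)/2$.
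\end{lem}

\begin{proof}
Let $d$ be the largest odd integer not exceeding $\max(3,\delta/2)$. Then $d\ge\delta/4$, and a $\Bin(\delta,\frac12)$ variable is at least $d$ with probability at least $1/8$. Take $\lceil N/4\rceil$ leaves of a spanning tree; this number is at most $(N-1)/2$ because $N\ge4$. Select each of them independently with probability $1/2$. The set $U$ of all unselected vertices of $H$ is connected. Let $S$ consist of the selected vertices with at least $d$ neighbors in $U$. Each of our leaves belongs to $S$ with probability at least $1/16$, so $|S|\ge N/64$ for some outcome.
\end{proof}

\section{Local nodal surplus}\label{sec-local}

\subsection{}\label{subsec-local}
Let $h$ satisfy [GSC], and let $\phi$ be the eigenvector for $\lambda=\lambda_k(h)$. The form $q(y)=\sum_ew_ey_e^2$ on $\RR^E$ is nondegenerate of index $\nu(h,k)$. By \eqref{eqn-transform} with $\epsilon\equiv1$, its restriction to the gradients is nondegenerate of index $k-1$. By \S\ref{subsec-blocks}, each $q|\Gamma_B$ is nondegenerate and
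\begin{equation}\label{eqn-indices}
\sum_B\ind(q|\Gamma_B)=k-1 .
\end{equation}
Let $\nu_B$ be the number of edges of $B$ with $w_e<0$, and define the \emph{local surplus}
\[
\sigma_B(h,k)=\nu_B-\ind(q|\Gamma_B),\qquad\text{so that}\qquad\sigma(h,k)=\sum_B\sigma_B(h,k).
\]
Thus $\sigma_B$ is the index of $q$ on the $q$-orthogonal complement of $\Gamma_B$ in $\RR^{E(B)}$. A vector $y$ lies in that complement exactly when $x=(w_ey_e)$ is a flow. Hence, as in \cite{CdV,BDF},
\begin{equation}\label{eqn-flows}
\sigma_B=\text{the index of }\sum_{e\in E(B)}x_e^2/w_e\text{ on the flows on }B,
\end{equation}
and this form is nondegenerate. So $0\le\sigma_B\le\beta_B$. Replacing $h$ by $-h$ changes the sign of $w$, which gives
\begin{equation}\label{eqn-reflection}
\sigma_B(-h,n+1-k)=\beta_B-\sigma_B(h,k).
\end{equation}

\subsection{}
The theorems follow from the next three propositions. In the first two, $G$ is any simple connected graph, $h$ satisfies [GSC], and $k$ is fixed.

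\begin{prop}\label{prop-cycles}
The variables $\sigma_B(h',k)$, as $B$ ranges over the cycle blocks of $G$, are independent and uniform on $\{0,1\}$. This remains true after conditioning on the signs of all other blocks.
\end{prop}

\begin{prop}\label{prop-blocks}
There is an absolute constant $C_0$ such that $\|\sigma_B(h',k)-\beta_B/2\|_{L^2}\le C_0D_B$ for each block with $\beta_B\ge2$.
\end{prop}

For odd $d\ge3$ put $\gamma_d=\frac14\EE|\epsilon_1+\dots+\epsilon_{d-2}|$, where the $\epsilon_i$ are independent uniform signs. Then $\gamma_3=\frac14$, and by Khintchine's inequality $\gamma_d/\sqrt d$ is bounded below by a positive constant.

\begin{prop}\label{prop-examples}
Let $G$ be a simple connected graph, and let $U\subset V$ induce a connected subgraph with first Betti number at least $p\ge0$. Let $d\ge3$ be odd, and let $S\subset V\setminus U$ be a set of vertices, each with at least $d$ neighbors in $U$. Fix a partition $S=S_1\sqcup\dots\sqcup S_{2^p}$, with empty parts allowed, and a label $k\le n-|S|$. Then for a nonempty open set of $h\in\mathcal S(G)$ satisfying {\rm[GSC]},
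\[
\sigma(h',k)=\sigma_0(L)+\sum_{v\in S}Z_v+X,
\]
where
\begin{enumerate}
\item $L$ is uniform on $\{1,\dots,2^p\}$, and $\sigma_0$ is a function with values in $[0,p]$;
\item given $L$, the $Z_v$ are independent with variance at most $d/4$, and their mean is $\frac{d-1}2-\gamma_d$ for $v\in S_L$ and $\frac{d-1}2$ otherwise;
\item $X\sim\Bin\bigl(\beta-p-(d-1)|S|,\frac12\bigr)$ is independent of $\bigl(L,(Z_v)_{v\in S}\bigr)$.
\end{enumerate}
\end{prop}

In this situation the conditional variance of $\sigma(h',k)$ given $L$ is at most $\beta$, so
\begin{equation}\label{eqn-mixture}
\bigl\|\sigma(h',k)-\beta/2+\gamma_d|S_L|\bigr\|_{L^2}\le p+\sqrt\beta .
\end{equation}
When $p=0$ we get exactly
\begin{equation}\label{eqn-mean}
\EE\,\sigma(h',k)=\beta/2-\gamma_d|S|.
\end{equation}

\subsection{Proof of Theorem \ref{thm-main}}
Let $\beta'$ be the sum of $\beta_B$ over the blocks with $\beta_B\ge2$. For such a block,
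\[
\beta_B=1+\tfrac12\sum_{v\in B}(\deg_B(v)-2)\le D_B^2,
\]
so $\beta'\le D(G)^2$. Bridges contribute nothing to the surplus. By Proposition \ref{prop-cycles}, the cycle blocks contribute a variable $X\sim\Bin(\beta-\beta',\frac12)$. Let $X'\sim\Bin(\beta',\frac12)$ be independent of $h'$. Then $X+X'\sim\Bin(\beta,\frac12)$, and by Proposition \ref{prop-blocks},
\begin{align*}
\|\sigma(h',k)-X-X'\|_{L^2}&\le\sum_{\beta_B\ge2}\|\sigma_B-\beta_B/2\|_{L^2}+\|X'-\beta'/2\|_{L^2}\\
&\le(C_0+\tfrac12)D(G).
\end{align*}
Part (1) is the case $D(G)=0$. Part (2) follows on dividing by $\sqrt\beta/2$ and using the central limit theorem for the binomial law.\qed

\subsection{Proof of Theorem \ref{thm-sharp}}
By \eqref{eqn-reflection} we may assume $k\le(n+1)/2$ in (1) and (2).

(1) The graph contains three internally disjoint paths between two vertices $u$ and $v$. Let $U$ consist of the vertices of these paths other than $v$. It is connected, and since $G$ is simple it contains three distinct neighbors of $v$. With $S=\{v\}$, $d=3$ and $p=0$, equation \eqref{eqn-mean} gives $\EE\,\sigma(h',k)=\beta/2-1/4$.

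(2) Apply Lemma \ref{lem-leaves} to $G$ and use \eqref{eqn-mean}. For the last assertion, $\sum_B(|V(B)|-1)=n-1$, so $\sum_B|V(B)|\le2n$. A $\delta$-regular graph therefore has $D(G)\le2n\sqrt\delta$.

(3) Let $H$ be a connected cubic graph on $N$ vertices, with $N\to\infty$. Form $G$ by attaching $\lceil3N^2/a^2\rceil$ triangles at one vertex. Then $D(G)=D(H)\le\sqrt3N\le a\sqrt\beta$. Apply Lemma \ref{lem-leaves} to $H$, which gives $d=3$, and move one vertex from $S$ to $U$, so that $U$ spans a cycle. Apply Proposition \ref{prop-examples} with $k=p=1$, $S_1=S$ and $S_2=\emptyset$. Up to an additive constant and an error $O(\sqrt N)$ in $L^2$, the surplus equals
\[
X-\tfrac14|S|\,\mathbf 1_{\{L=1\}}.
\]
The two terms are independent, and $\Var X\sim3N^2/(4a^2)$. Pass to a subsequence on which $|S|/N$ converges; the limit is positive. The standardized surplus then converges to the sum of a Gaussian and an independent, nonconstant, symmetric two-valued variable. The characteristic function of this sum has a real zero, so it is not Gaussian.\qed

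\subsection{Proof of Theorem \ref{thm-laws}}
We omit the index $j$. By \eqref{eqn-reflection}, and reflecting $\mu$ for the terms concerned, we may assume $k\le(n+1)/2$. The standardized empirical measure of $2^p$ independent samples from $\mu$ converges weakly to $\mu$ almost surely as $p\to\infty$. By a diagonal argument it therefore suffices to treat the law of $z_L$, where $L$ is uniform on $\{1,\dots,2^p\}$ and $z_L$ has mean $0$ and variance $1$.

We first choose a connected subgraph $H$, with $N$ vertices and minimum degree $\delta$. If $n\ge|E|^{3/5}$, take $H=G$. Otherwise, repeatedly delete vertices of degree less than $|E|/n$. This deletes fewer than $|E|$ edges, so some component $H$ remains, and it has $N>\delta\ge|E|/n>|E|^{2/5}$. In either case $\delta\ge3$ eventually, $N\to\infty$, and $N\sqrt\delta\ge|E|^{3/5}\ge\beta^{3/5}$.

Apply Lemma \ref{lem-leaves} to $H$, and move $p$ vertices from $S$ to $U$. Now $U$ induces a connected subgraph of $G$ with first Betti number at least $p$. Moreover $k\le n-|S|$, $|S|\to\infty$, and $\gamma_d|S|/\sqrt\beta\to\infty$.

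Put $y_\ell=\max_iz_i-z_\ell\ge0$ and $y=\sum_\ell y_\ell>0$. Partition $S$ so that $|S_\ell|$ is within $1$ of $|S|y_\ell/y$, and apply Proposition \ref{prop-examples}. With $\kappa=\gamma_d|S|/y$, inequality \eqref{eqn-mixture} gives
\[
\Bigl\|\frac{\sigma(h',k)-\beta/2}{\kappa}+y_L\Bigr\|_{L^2}\le\frac{p+\sqrt\beta+\gamma_d}{\kappa}\longrightarrow0 .
\]
The standardization of $-y_L$ is $z_L$, and the theorem follows.\qed

\section{Comparison of signings}\label{sec-comparison}

The next lemma is a strict form, for cycle blocks, of the local-global theorem of \cite{BCCM} that was used in \cite{AG2}.

\begin{lem}\label{lem-comparison}
Let $h$ satisfy {\rm[GSC]}, let $J$ be a nonempty set of cycle blocks, and let $\epsilon$ equal $-1$ on exactly one edge of each $B\in J$ and $+1$ on all other edges.
\begin{enumerate}
\item If $\sigma_B(h,k)=0$ for all $B\in J$, then $\lambda_k(\epsilon*h)>\lambda_k(h)$.
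\item If $\sigma_B(h,k)=1$ for all $B\in J$, then $\lambda_k(\epsilon*h)<\lambda_k(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn-reflection} it suffices to prove (1). For each block $B\notin J$, choose a subspace $\Gamma_B^+\subset\Gamma_B$ of codimension $\ind(q|\Gamma_B)$ on which $q$ is positive definite. Let $F\subset\RR^V$ be defined by the following conditions:
\begin{itemize}
\item $(\nabla f)|B\in\Gamma_B^+$ for each $B\notin J$;
\item $f_r=\epsilon_{rs}f_s$ for each edge $(rs)$ with $w_{rs}<0$ in a block of $J$.
\end{itemize}
For $B\in J$ we have $\nu_B=\ind(q|\Gamma_B)$. So \eqref{eqn-indices} shows that $F$ has codimension at most $k-1$.

For $f\in F$, each block makes a nonnegative contribution to the right side of \eqref{eqn-transform}. If all contributions vanish, then $f_r=\epsilon_{rs}f_s$ on every edge of $G$. Going around a cycle in $J$ shows that $f$ vanishes there, and then $f=0$ by connectedness. Thus $\epsilon*h-\lambda_k(h)$ is positive definite on $\phi F$, and the min-max principle gives (1).
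\end{proof}

\section{Threads and effective signs}\label{sec-threads}

\subsection{}\label{subsec-threads}
In this section $h$ satisfies [GSC], $k$ is fixed, and $B$ is a block with $\beta_B\ge2$. We freeze the signs of the edges outside $B$, and $h'$ ranges over the signings with these frozen signs.

Let $K=\{v:\deg_B(v)\ge3\}$ and $b=|K|$. The edges of $B$ are partitioned into paths whose ends lie in $K$ and whose interior vertices do not. We call them \emph{threads}; a thread may be a single edge. The two ends of a thread are distinct because $B$ is $2$-connected. If there are $m$ threads, then $\beta_B=m-b+1$. A simple cycle of $G$ that uses one edge of a thread contains the whole thread.

For a vertex $r$ of $B$, let $Y_r$ consist of the vertices other than $r$ in the component of $r$ in $G-E(B)$. These sets are disjoint from each other and from $B$, and every edge leaving $Y_r$ ends at $r$. For a thread $P$, let $Y_P$ be the union of the $Y_r$ over the interior vertices $r$ of $P$. Let $X_P$ be $Y_P$ together with those interior vertices. If $X_P$ is nonempty, it is a component of $G-K$. Define
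\[
\chi_P(t)=\det\bigl((h'-t)|X_P\bigr),\qquad\eta_P(t)=\det\bigl((h'-t)|Y_P\bigr),
\]
where the bar denotes a principal submatrix and an empty determinant is $1$. The edges of $B$ that remain in $G-K$ are bridges of $G-K$. Hence $\chi_P$, $\eta_P$ and the spectrum of $h'|(G-K)$ do not depend on $h'$.

Finally, put $\omega_P=\sgn\prod_{e\in P}(-h'_e)$. If the signs in $B$ are chosen uniformly, then $\omega$ is uniform on $\{\pm1\}^m$. The vector $\omega$ determines the gauge class of $h'$, so we may write $\lambda_k(h')=\Lambda(\omega)$.

The following is the familiar phenomenon of a Parter vertex \cite{Parter}.

\begin{lem}\label{lem-parter}
Suppose $\eta_P(t)=0$. Then $t$ is not an eigenvalue of $h'$, and the number of eigenvalues of $h'$ below $t$ is unchanged when $\omega_P$ is reversed.
\end{lem}

\begin{proof}
Put $A=h'-t$. There are an interior vertex $r$ of $P$ and a nonzero vector $\psi$, supported in $Y_r$, such that $A\psi=c\,e_r$, where $e_r$ is the standard basis vector. Since $\psi_r=0$, [GSC] gives $c\ne0$. Every $\phi\in\ker A$ satisfies $c\phi_r=\langle\phi,A\psi\rangle=0$, so $\ker A=0$, again by [GSC].

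Let $A_0=A|(G-r)$, and let $F\subset\{f:f_r=0\}$ be a negative definite subspace of dimension $\ind A_0$. Choose $g\in e_r+F$ that is $A$-orthogonal to $F$. For real $x$, the vector $g+x\psi$ is also $A$-orthogonal to $F$, and
\[
\langle g+x\psi,A(g+x\psi)\rangle=\langle g,Ag\rangle+2cx .
\]
This is negative for a suitable $x$. Together with interlacing, this gives $\ind A=\ind A_0+1$. The edges of $P$ that remain in $G-r$ are bridges there, so $\ind A_0$ does not depend on the signs along $P$.
\end{proof}

In particular $\eta_P(\Lambda(\omega))\ne0$, and we may define the \emph{effective sign} of $P$ by
\[
\xi_P(\omega)=\omega_P\,\sgn\eta_P(\Lambda(\omega)).
\]

\begin{lem}\label{lem-bijection}
The map $\omega\mapsto\xi(\omega)$ is a bijection of $\{\pm1\}^m$. Consequently the effective signs of a random signing are independent and uniform.
\end{lem}

\begin{proof}
Suppose $\xi(\omega)=\xi(\omega')=\xi$, with $\Lambda(\omega)\le\Lambda(\omega')$. Let $t_1<\dots<t_l$ be the zeros of $\prod_P\eta_P$ between $\Lambda(\omega)$ and $\Lambda(\omega')$; neither endpoint is a zero. If $l=0$, then $\omega=\omega'$.

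Assume $l\ge1$. On the $l+1$ successive subintervals, the vector $(\xi_P\sgn\eta_P(t))_P$ takes constant values $\omega^0=\omega,\omega^1,\dots,\omega^l=\omega'$. The vectors $\omega^{i-1}$ and $\omega^i$ differ only at threads with $\eta_P(t_i)=0$. Reversing these coordinates one at a time and using Lemma \ref{lem-parter}, we find that
\[
\Lambda(\omega^{i-1})<t_i\quad\Longrightarrow\quad\Lambda(\omega^i)<t_i .
\]
Since $\Lambda(\omega^0)<t_1$, induction gives $\Lambda(\omega')<t_l$. This contradicts $t_l<\Lambda(\omega')$.
\end{proof}

\begin{lem}\label{lem-resistance}
Let $\phi$ be the eigenvector of $h'$ for $\lambda=\lambda_k(h')$, and put $w_{rs}=-h'_{rs}\phi_r\phi_s$. For a thread $P$ with ends $u,v$, let $\rho_P=\sum_{e\in P}1/w_e$. Then, with $\sgn0=0$,
\[
\sgn\rho_P=\xi_P\,\sgn(\phi_u\phi_v)\,\sgn\chi_P(\lambda).
\]
\end{lem}

\begin{proof}
By \eqref{eqn-transform}, $\chi_P(\lambda)$ has the sign of the determinant of the form $q(\nabla f)$ on functions supported in $X_P$. The same holds for $\eta_P(\lambda)$ and $Y_P$.

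A function supported in $X_P$ is uniquely a sum $f'+f''$, where $f'$ is supported in $Y_P$, and $f''$ is supported in $X_P$ and is constant on each $\{r\}\cup Y_r$. The gradient of $f'$ vanishes on $P$, and that of $f''$ vanishes off $P$. So the decomposition is orthogonal for the form. Orienting $P$ from $u$ to $v$, the map $f''\mapsto\nabla f''$ is an isomorphism onto the hyperplane $\sum_{e\in P}y_e=0$.

Let $w_0,\dots,w_l$ be the weights along $P$. After eliminating $y_0$, the form $q$ on this hyperplane has matrix $\operatorname{diag}(w_1,\dots,w_l)+w_0\mathbf 1\mathbf 1^T$, whose determinant is $w_0\cdots w_l\,\rho_P$. Hence
\[
\sgn\chi_P(\lambda)=\sgn\eta_P(\lambda)\,\sgn(w_0\cdots w_l)\,\sgn\rho_P .
\]
The interior values of $\phi$ occur squared in $w_0\cdots w_l$, so the sign of this product is $\omega_P\sgn(\phi_u\phi_v)$.
\end{proof}

\section{Perturbations}\label{sec-perturbations}

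\subsection{}
Say that $h\in\mathcal S(G_0)$ is \emph{$k$-generic} if it is nonzero on all edges and, for each signing, $\lambda_k$ is simple with a nowhere zero eigenvector. The $k$-generic matrices form an open set, on which each function $h\mapsto\sigma(\epsilon*h,k)$ is locally constant.

\begin{lem}\label{lem-extension}
Let $h$ be $k$-generic on a connected graph $G_0$, and extend it to a matrix $\tilde h$ on a larger graph in one of the following ways. For a signing $\tilde h'$ of $\tilde h$, let $h'$ be the corresponding signing of $h$ and let $\phi$ be the $k$-th eigenvector of $h'$.
\begin{enumerate}
\item Add edges between existing vertices, with sufficiently small nonzero entries. Then $\tilde h$ is $k$-generic, and $\sigma(\tilde h',k)-\sigma(h',k)$ is the number of new edges with $\tilde h'_{rs}\phi_r\phi_s>0$.
\item Add new vertices, joined only to $G_0$, by edges with fixed nonzero entries. Suppose that $\Sigma_v=\sum_{u\sim v}\tilde h'_{vu}\phi_u$ is nonzero for each new vertex $v$ and each signing. Give the new vertices a sufficiently large diagonal entry $M$. Then $\tilde h$ is $k$-generic, and $\sigma(\tilde h',k)-\sigma(h',k)$ is the number of new edges $(vu)$ with $\tilde h'_{vu}\phi_u\Sigma_v<0$.
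\item Add one vertex, joined by one edge, with diagonal entry $M$. For large positive $M$, the matrix $\tilde h$ is $k$-generic and $\sigma(\tilde h',k)=\sigma(h',k)$. For large negative $M$, it is $(k+1)$-generic and $\sigma(\tilde h',k+1)=\sigma(h',k)$.
\end{enumerate}
\end{lem}

\begin{proof}
There are finitely many signings, so (1) follows by continuity.

In (2) and (3), as $|M|\to\infty$ each new vertex contributes an eigenvalue $M+O(1)$. By taking a Schur complement, the other eigenvalues converge to those of $h'$. The one that tends to $\lambda_k(h')$, say $\tilde\lambda$, is eventually simple. Its eigenvector $\tilde\phi$, suitably normalized, tends to $\phi$ extended by zero. At a new vertex,
\[
\tilde\phi_v=-\frac{\Sigma_v+o(1)}{M-\tilde\lambda}.
\]
For $M\to+\infty$ the label of $\tilde\lambda$ is $k$. This proves (2) and the first half of (3). For $M\to-\infty$ in (3), the label is $k+1$ and the new edge contributes $1$ to the nodal count, so the surplus is unchanged.
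\end{proof}

The next lemma says that the gauge class of a signing can be read off from the eigenvector at any two vertices.

\begin{lem}\label{lem-ratios}
Let $G_0$ be a connected graph with vertex set $U$ and first Betti number $p$, and let $1\le k\le|U|$. There is a $k$-generic $h\in\mathcal S(G_0)$ with the following property. Let $\phi^1,\dots,\phi^{2^p}$ be the entrywise absolute values of the unit $k$-th eigenvectors of its gauge classes of signings. Then for any $u\ne u'$, the $2^p$ ratios $\phi^\ell(u)/\phi^\ell(u')$ are distinct.
\end{lem}

\begin{proof}
Fix a spanning tree $T$, and a positive unit vector $\phi$ with $\sum_{x\in A}\phi_x^2\ne\frac12$ for every $A\subset U$. Give the edges of $T$ nonzero weights $w_e$, exactly $k-1$ of them negative. Define $h(0)\in\mathcal S(T)$ by
\[
h(0)_{xy}=-\frac{w_{xy}}{\phi_x\phi_y},\qquad h(0)_{xx}=\frac1{\phi_x^2}\sum_yw_{xy}.
\]
Then $h(0)\phi=0$. On a tree every element of $\RR^{E(T)}$ is a gradient, so \eqref{eqn-transform} shows that $0$ is a simple eigenvalue with label $k$.

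For $t\in\RR^p$, let $h(t)$ have the additional entries $t_1,\dots,t_p$ on the edges outside $T$. For small $t$, its $k$-th unit eigenvector $\phi(t)$ is positive and analytic in $t$. Put $R_{uu'}(t)=\log\bigl(\phi_u(t)/\phi_{u'}(t)\bigr)$.

Let $(rs)$ be the edge carrying $t_i$, and write $\partial_i\phi(0)=\phi g$. The derivative of the eigenvalue is $2\phi_r\phi_s$. Differentiating the eigenvalue equation at $x$ and multiplying by $\phi_x$ gives
\[
\sum_yw_{xy}(g_x-g_y)=2\phi_r\phi_s\bigl(\phi_x^2-\tfrac12\mathbf 1_{\{r,s\}}(x)\bigr).
\]
For an edge $(xy)$ of $T$, sum this over the component $A$ of $T-(xy)$ containing $x$:
\[
w_{xy}(g_x-g_y)=2\phi_r\phi_s\Bigl(\sum_{z\in A}\phi_z^2-\tfrac12|A\cap\{r,s\}|\Bigr).
\]
The right side is nonzero and independent of $w$. Summing along the path in $T$ from $u$ to $u'$, we see that $\partial_iR_{uu'}(0)=g_u-g_{u'}$ is a nonzero linear form in the variables $1/w_e$. We can therefore choose $w$, with the prescribed signs, so that all these derivatives are nonzero.

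Next choose $t$ with nonzero coordinates such that
\[
\sum_i(\epsilon_i-\epsilon_i')\,t_i\,\partial_iR_{uu'}(0)\ne0
\]
for all $u\ne u'$ and all $\epsilon\ne\epsilon'$ in $\{\pm1\}^p$. This excludes finitely many hyperplanes. After multiplying $t$ by a small positive number, the $2^p$ values $R_{uu'}(\epsilon_1t_1,\dots,\epsilon_pt_p)$ are distinct for each pair $u\ne u'$. By \S\ref{subsec-gauge}, $h=h(t)$ has the required property.
\end{proof}

\section{Proofs of Propositions \ref{prop-cycles}, \ref{prop-blocks} and \ref{prop-examples}}\label{sec-proofs}

\subsection{Proof of Proposition \ref{prop-cycles}}
The passage through an intermediate signing below comes from \cite{AG2}. It parallels the bijectivity of the outmap of a unique sink orientation \cite{SW}.

Suppose there are $l$ cycle blocks. Mark one edge in each, and freeze the signs of all unmarked edges of $G$. It suffices to show that the map from the remaining $2^l$ signings to $\{0,1\}^l$, given by the local surpluses of the cycle blocks, is injective.

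Suppose $h^1\ne h^2$ have the same image. Split the cycle blocks on which they differ into $J_0$ and $J_1$, according to the common value of the local surplus. Let $h^3$ be obtained from $h^1$ by reversing the marked edges in $J_0$. It is also obtained from $h^2$ by reversing those in $J_1$. Lemma \ref{lem-comparison}, applied at $h^1$ and at $h^2$, gives
\[
\lambda_k(h^1)\le\lambda_k(h^3)\le\lambda_k(h^2).
\]
At least one inequality is strict, since $J_0\cup J_1\ne\emptyset$. Exchanging $h^1$ and $h^2$ gives $\lambda_k(h^2)<\lambda_k(h^1)$, a contradiction.\qed

\subsection{Proof of Proposition \ref{prop-blocks}}
It suffices to prove the bound with the signs outside $B$ frozen, so we use the notation of \S\ref{sec-threads}.

A flow on $B$ takes a constant value $x_P$ along each oriented thread. By \eqref{eqn-flows}, $\sigma_B$ is the index of $\sum_P\rho_Px_P^2$ on a subspace of $\RR^m$ of codimension $b-1$. If $m_-$ is the number of threads with $\rho_P<0$, it follows that $m_--(b-1)\le\sigma_B\le m_-$. Since $\beta_B=m-(b-1)$,
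\begin{equation}\label{eqn-negative}
|\sigma_B-\beta_B/2|\le|m_--m/2|+(b-1)/2 .
\end{equation}

Let $I=[\min\Lambda,\max\Lambda]$, and recall that the spectrum of $h'|(G-K)$ does not depend on $h'$. By interlacing with a signing that minimizes $\Lambda$, at least $k-1-b$ of its eigenvalues are below $\min\Lambda$. By interlacing with a signing that maximizes $\Lambda$, at most $k$ of them are at most $\max\Lambda$. So at most $b+1$ of them lie in $I$.

The product $\prod_P\chi_P$ divides the characteristic polynomial of $h'|(G-K)$. Hence, with at most $b+1$ exceptions, $\chi_P$ has a constant nonzero sign $\delta_P$ on $I$. Put $\delta_P=1$ for the exceptions. The $\delta_P$ are not random, so by Lemma \ref{lem-bijection} the signs $\zeta_P=\delta_P\xi_P$ are independent and uniform. Let $u(P),v(P)$ be the ends of $P$. By Lemma \ref{lem-resistance},
\begin{equation}\label{eqn-maximum}
|m_--m/2|\le b+1+\tfrac12\Xi,\qquad\Xi=\max_{\tau\in\{\pm1\}^K}\Bigl|\sum_P\zeta_P\,\tau_{u(P)}\tau_{v(P)}\Bigr| .
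\end{equation}

It remains to bound $\Xi$. Let $b_i$ be the number of $v\in K$ with $\deg_B(v)\ge2^i$. Let $\Xi_i$ be the same maximum as $\Xi$, with the sum restricted to the threads whose smaller end degree lies in $[2^i,2^{i+1})$. There are at most $2^{i+1}b_i$ such threads, and they involve at most $b_i$ of the variables $\tau_v$. If $b_i\ge1$, Hoeffding's inequality and a union bound give
\[
\mathbb P(\Xi_i>x)\le2^{b_i+1}\exp\bigl(-x^2/(2^{i+2}b_i)\bigr).
\]
Hence $\|\Xi_i\|_{L^2}\le C_12^{i/2}b_i$ for an absolute constant $C_1$, and
\[
\|\Xi\|_{L^2}\le C_1\sum_{i\ge0}2^{i/2}b_i=C_1\sum_{v\in K}\ \sum_{i:\,1\le 2^i\le\deg_B(v)}2^{i/2}\le4C_1D_B .
\]
Since $b\le D_B$, the proposition follows from \eqref{eqn-negative} and \eqref{eqn-maximum}.\qed

\subsection{Proof of Proposition \ref{prop-examples}}
Let $G_0$ be a connected subgraph of $G$ with vertex set $U$ and first Betti number exactly $p$. Put $k_0=\min(k,|U|)$, and take the $k_0$-generic matrix of Lemma \ref{lem-ratios}. Let $L$ be the gauge class of its random signing, and let $\sigma_0(L)\in[0,p]$ be its surplus.

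Next attach the vertices of $S$. For $v\in S_\ell$, choose $d$ distinct neighbors $u_1,\dots,u_d$ in $U$. Give the edge $(vu_i)$ the entry
\[
a_i=A/\phi^\ell(u_i)\quad(i=1,2),\qquad a_i=1/\phi^\ell(u_i)\quad(i\ge3),
\]
where $A>d$ is large. Condition on the signing of $G_0$. The sum in Lemma \ref{lem-extension}(2) is then $\Sigma_v=\sum_i\epsilon_ix_i$, where $x_i=a_i\phi^L(u_i)$ and the signs $\epsilon_i$ are uniform and independent, also for different $v$. We check below that $\Sigma_v$ never vanishes. The lemma then shows that $v$ adds
\[
Z_v=\bigl|\{i:\epsilon_i\ne\sgn\Sigma_v\}\bigr|=\frac d2-\frac12\Bigl(\sum_i\epsilon_i\Bigr)\sgn\Sigma_v
\]
to the surplus. Its conditional variance is at most $\EE(Z_v-d/2)^2=d/4$. There are two cases.

\emph{Case $L\ne\ell$.} By Lemma \ref{lem-ratios}, $x_1-x_2$ is $A$ times a nonzero number. For large $A$ we have $|x_1-x_2|>x_3+\dots+x_d$. Thus $\Sigma_v$ is nonzero and has the sign of its largest term, and $Z_v\sim\Bin(d-1,\frac12)$.

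\emph{Case $L=\ell$.} Here $x=(A,A,1,\dots,1)$. If $\epsilon_1=\epsilon_2$, then $\sgn\Sigma_v=\epsilon_1$. Otherwise $\Sigma_v=\epsilon_3+\dots+\epsilon_d$, which is odd and hence nonzero. Therefore
\[
\EE Z_v=\frac d2-\frac12\Bigl(\frac12\cdot2+\frac12\,\EE|\epsilon_3+\dots+\epsilon_d|\Bigr)=\frac{d-1}2-\gamma_d .
\]

Now attach the other $n-|U|-|S|$ vertices of $G$ one at a time, each by a single edge of $G$, using Lemma \ref{lem-extension}(3). Take $M$ negative for exactly $k-k_0$ of them, which is possible since $k\le n-|S|$. The label becomes $k$ and the surplus is unchanged.

Finally add the remaining $\beta-p-(d-1)|S|$ edges, using Lemma \ref{lem-extension}(1). Given all earlier signs, they contribute independent uniform bits, whose sum is $X$. The resulting matrix is $k$-generic on $G$. All nearby matrices have the same surplus for each signing, and a nonempty open set of them satisfies [GSC].\qed

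\appendix
\section{Eigenvalues as perfect Morse functions}\label{sec-morse}

\subsection{}
For a real antisymmetric matrix $\alpha$ supported on $G$, put $(h_\alpha)_{rs}=e^{i\alpha_{rs}}h_{rs}$. The \emph{flux} through an oriented cycle is the sum of $\alpha$ along it. Modulo conjugation by diagonal unitary matrices, the $h_\alpha$ form a torus $\mathcal M_h$ of dimension $\beta$. The $2^\beta$ classes of signings are the points at which all fluxes lie in $\pi\ZZ$.

We use the following strengthening of [GSC], which also holds on an open dense subset of $\mathcal S(G)$ \cite[Prop.~2.3]{ABG}:
\begin{enumerate}
\item[($\star$)] $h$ is nonzero on all edges. For every induced subgraph, each signing of the restriction of $h$ has simple spectrum, and the support of each eigenvector is a full connected component of that subgraph.
\end{enumerate}

\begin{thm}\label{thm-morse}
Let $G$ be a cactus, let $h$ satisfy $(\star)$, and suppose that some flux of $\alpha$ is not in $\pi\ZZ$. Then for each eigenspace $W$ of $h_\alpha$ there is a direction $\alpha'$ such that the Hermitian form $\frac d{dt}h_{\alpha+t\alpha'}|_{t=0}$ is positive definite on $W$.
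\end{thm}

Berkolaiko and Zelenko \cite{BZ} showed that a point admitting such a direction is topologically regular for the corresponding ordered eigenvalues, whatever their multiplicity. So the only critical points of $\lambda_k$ on $\mathcal M_h$ are the $2^\beta$ classes of signings, and these are nondegenerate \cite{Berkolaiko,CdV}. Since $2^\beta$ is the sum of the Betti numbers of $\mathcal M_h$, each $\lambda_k$ is a perfect Morse function in this topological sense.

\subsection{Proof of Theorem \ref{thm-morse}}
Let $\lambda$ be the eigenvalue. The form in question is
\[
\phi\longmapsto-2\sum_{r<s}\alpha'_{rs}\operatorname{Im}\bigl((h_\alpha)_{rs}\bar\phi_r\phi_s\bigr).
\]
Suppose that the linear space of these forms on $W$ misses the positive definite cone. By the separation theorem, it is orthogonal to a nonzero positive semidefinite operator $\sum_{j=1}^l\phi^j(\phi^j)^*$ with $\phi^j\in W$. This means that
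\begin{equation}\label{eqn-current}
\sum_j\operatorname{Im}\bigl((h_\alpha)_{rs}\bar\phi^j_r\phi^j_s\bigr)=0\qquad\text{on every edge.}
\end{equation}
Put $\Phi_r=(\phi^1_r,\dots,\phi^l_r)^T\in\CC^l$ and $U=\{r:\Phi_r\ne0\}$.

We claim that each simple cycle $B$ contained in $U$ has flux in $\pi\ZZ$. Since $G$ is a cactus, $B$ is a block. For $r\in B$, define $Y_r$ as in \S\ref{subsec-threads} and put $\Psi_r=\sum_{x\in Y_r}(h_\alpha)_{rx}\Phi_x$. Multiply the eigenvalue equation at $x\in Y_r$ on the right by $\Phi_x^*$, and sum over $x$:
\[
\sum_{x,y\in Y_r}(h_\alpha-\lambda)_{xy}\Phi_y\Phi_x^*+\Phi_r\Psi_r^*=0 .
\]
The first term is Hermitian, so $\Phi_r\Psi_r^*$ is Hermitian. As $\Phi_r\ne0$, the vector $\Psi_r$ is a real multiple of $\Phi_r$. Hence all the $\phi^j|B$ lie in the kernel of a single matrix, which differs from $h_\alpha|B$ by a real diagonal matrix.

Suppose the flux $\theta$ through $B$ is not in $\pi\ZZ$. After a change of gauge, this kernel consists of the solutions of a real periodic three-term recurrence that are multiplied by $e^{i\theta}$ over one period. The real $2\times2$ monodromy matrix is not $e^{i\theta}$ times the identity, so the kernel has dimension at most one. Thus the $\phi^j|B$ are multiples of a single vector $\psi$, which is nowhere zero on $B$. By \eqref{eqn-current}, each $(h_\alpha)_{rs}\bar\psi_r\psi_s$ along $B$ is real and nonzero. Multiplying these numbers around $B$ gives $\theta\in\pi\ZZ$. This contradiction proves the claim.

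We may therefore change the gauge so that $h_\alpha|U$ is a signing of $h|U$. By ($\star$), the $\phi^j|U$ are multiples of one real vector $\psi$, and $U$ is connected. Some flux is not in $\pi\ZZ$, so $U\ne V$. Choose $r\notin U$ adjacent to $U$. It has at most two neighbors in $U$, since three would produce two simple cycles with a common edge. The eigenvalue equation at $r$ is $\sum_{s\in U}(h_\alpha)_{rs}\psi_s=0$. So there are exactly two such neighbors $s,s'$, and $|h_{rs}\psi_s|=|h_{rs'}\psi_{s'}|$.

We finish as in \cite{ABG}. For suitable signs on $(rs)$ and $(rs')$, the extension of $\psi$ by zero is an eigenvector of a signing of $h|(U\cup\{r\})$. This induced subgraph is connected, which contradicts ($\star$).\qed

\end{document}
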